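\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand\bG{{\bf G}}
\newcommand\bX{{\bf X}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbG{{\mathbb G}}
\newcommand\bbN{{\mathbb N}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbR{{\mathbb R}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\ad{\operatorname{ad}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}
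\newcommand\IG{\operatorname{IG}}
\newcommand\OG{\operatorname{OG}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Sym{\operatorname{Sym}}

\title{A Torelli theorem for wonderful and toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a wonderful variety is determined by the dimensions of
the spaces of sections of its line bundles, with no knowledge of the
acting group. More generally, these dimensions determine the total
coordinate ring of any smooth projective toroidal variety. The only
exceptions come from one series of pairs of isotropic Grassmannians.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spherical varieties are classified relative to a given reductive
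group: their invariants live in its weight lattice, and the uniqueness
theorems of Losev \cite{Lo09a,Lo09b} compare two varieties under the
same group. However, one variety is often spherical for several
groups. So one may ask for invariants of the underlying variety which
determine it up to isomorphism.

For wonderful varieties, Brion \cite{Br07} showed that the colors and
the fixed boundary divisors do not depend on the action. Thus a good
part of Luna's invariants \cite{Lu01} is intrinsic. In this paper we
obtain a complete intrinsic invariant, up to explicit exceptions, and
it is purely numerical. It is the \emph{Hilbert function}
$$
h_X : \Pic(X) \to \bbN, \quad L \mapsto \dim \Gamma(X,L)
$$
of the total coordinate ring $R(X)$.

We work with all smooth projective toroidal varieties. This class
contains the flag varieties, the wonderful varieties, the smooth
projective toric varieties, and the projective regular
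compactifications of reductive groups and symmetric spaces. Let $X$,
$X'$ be two such varieties, under possibly different groups, and let
$$
\phi : \Pic(X') \to \Pic(X)
$$
be a group isomorphism such that $h_X \circ \phi = h_{X'}$. Our main
result is that, apart from the exceptions described below, $\phi$
comes from an isomorphism $R(X') \cong R(X)$ (Theorem
\ref{thm:ring}). Hence $\phi$ comes from an isomorphism $X \cong X'$
as soon as it maps one ample class to an ample class (Corollary
\ref{cor:toroidal}). For wonderful varieties, no condition on ample
classes is needed (Theorem \ref{thm:wonderful}).

The exceptions already occur in Picard number one. For $m \geq 2$, the
orthogonal and symplectic Grassmannians
$$
\OG(2m-1,6m-1) \quad \text{and} \quad \IG(2m,6m-2)
$$
have the same Hilbert function, and they are not isomorphic. The first
pair consists of two varieties of dimension $18$ in $\bbP^{164}$. We
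call these varieties the \emph{exceptional Grassmannians}; if $Y$ is
one member of a pair, then $Y^*$ denotes the other. In general, $R(X)$
and $R(X')$ differ only by the exchange of some tensor factors $R(Y)$
with $R(Y^*)$.

The proof has three steps. We first change the acting groups so that
the natural expression of the Hilbert series is a fraction in lowest
terms. From this fraction we recover the classes of the colors and of
the boundary divisors, and a specialization of Weyl's dimension
polynomial (Theorem \ref{thm:poles}). Next we show that this
polynomial determines the Dynkin diagram and the weights of the
colors, up to four kinds of coincidences (Theorem \ref{thm:diagram}).
Finally, having found a common group, we apply Losev's theorem to the
spectra of the total coordinate rings.

The theorem does not extend to all smooth projective spherical
varieties (Example \ref{ex:limits}), and we leave open the case of
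singular toroidal varieties. We also do not solve the problem, raised
in \cite{Br07}, of decomposing products of simple submodules of
$R(X)$. We show that the Hilbert function determines the
multiplication, but we obtain no formula for it.

For toric varieties the result follows at once from Cox's description
\cite{Co95} of $R(X)$ as a polynomial ring. Gagliardi and Hofscheier
\cite{GH17} showed that the total coordinate ring of a complete
spherical variety is determined by its ``spherical skeleton''; that
invariant includes the root system of the acting group. Our last step
is close to theirs, and its deep ingredient is Losev's theorem.
Pezzini \cite{Pe09} determined the connected automorphism groups of
wonderful varieties; we shall not need his lists. The use of Weyl's
formula to describe Hilbert polynomials of flag varieties is
classical, see \cite{GW11}. Three of our four coincidences are the
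well-known cases where a flag variety is homogeneous under two simple
groups \cite{De77}.

\medskip

\noindent
{\bf Notation.}
The ground field $k$ is algebraically closed and has characteristic
zero. We refer to \cite{Kn91,Ti11} for spherical varieties. Recall
that a spherical variety is \emph{toroidal} if no color contains an
orbit.

We write the acting group as $G = \bG \times C$, where $C$ is a torus
and $\bG$ is semi-simple and simply-connected. Simple factors which
act trivially are omitted. We fix a Borel subgroup $B \subset G$ with
unipotent part $U$, and denote by $\Phi$ the root system. Simple roots
are numbered as in Bourbaki, and $V(\lambda)$ denotes the simple
$\bG$-module with highest weight $\lambda$.

\section{The Hilbert series of a toroidal variety}

In this section, $X$ denotes a smooth projective toroidal $G$-variety
with boundary divisors $X_1,\ldots,X_r$ and set of colors $\cD$.

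\subsection{The total coordinate ring}

We recall some results of \cite[Sec.~4]{Br07}. There is a surjective
equivariant morphism
$$
\varphi : X \to \bX
$$
to a wonderful $\bG$-variety on which $C$ acts trivially, and the
colors of $X$ are the pull-backs of those of $\bX$. In particular,
their classes are nef and linearly independent in $\Pic(X)$. We denote
by $\Sigma$ the set of spherical roots of $\bX$.

The group $\Pic(X)$ is free of finite rank, and the effective classes
form a finitely generated monoid whose cone contains no line. Choosing
a basis of $G$-linearized line bundles, we obtain a finitely generated
normal $G$-algebra
$$
R = R(X) := \bigoplus_{L \in \Pic(X)} \Gamma(X,L).
$$
(The ring defined in \cite[4.2]{Br07} is $k[C] \otimes R$.) By
\cite[Prop.~4.2.3]{Br07}, $R^U$ is the polynomial ring in the
canonical sections $s_D$, $D \in \cD$, and $s_1,\ldots,s_r$. The $s_i$
are $\bG$-invariant. Each $s_D$ generates a simple module
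$V_D \cong V(\omega_D)$. The base locus of $V_D$ is the union of the
orbits contained in $D$, and hence is empty.

For $\lambda = (n,a) \in \bbN^{\cD} \times \bbN^r$, let $R_\lambda$ be
the simple module generated by the monomial $s^\lambda$. Its highest
weight is $\omega(\lambda) := \sum_D n_D \, \omega_D$, and
$R = \bigoplus_\lambda R_\lambda$. A \emph{tail} is a vector
$\lambda + \mu - \nu$ such that $R_\nu \subseteq R_\lambda R_\mu$. All
tails lie in
$$
\Lambda := \ker(\bbZ^{\cD} \times \bbZ^r \to \Pic(X)),
$$
the group of divisors of rational $B$-eigenfunctions.

\begin{lemma}\label{lem:tails}
The closed convex cone generated by the tails is
$$
\cT := \{ (n,a) \in \Lambda_{\bbR} ~\vert~ a_1,\ldots,a_r \leq 0 \}.
$$
Moreover, $\omega$ maps the span of $\cT$ isomorphically onto that of
$\Sigma$.
\end{lemma}

\begin{proof}
The valuation cone $\cV$ consists of the linear forms on
$\Lambda_{\bbR}$ which are non-positive on all tails, see \cite{Kn91}.
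As $X$ is complete and toroidal, $\cV$ is generated by the valuations
of the boundary divisors, that is, by the coordinates $a_i$. This
yields the first assertion. The second one holds because $\cV$ is also
the preimage of the valuation cone of $\bX$, so that $\cT$ is
generated by the spherical roots.
\end{proof}

For any positive coroot $\beta$, define a linear form with
non-negative integral coefficients by
$$
\ell_\beta(n) := \sum_{D \in \cD} n_D \langle \omega_D,\beta \rangle,
$$
and let $\hgt(\beta)$ be the height of $\beta$ in $\Phi^\vee$. By
Weyl's formula, the dimension of $R_{(n,a)}$ is
\begin{equation}\label{eqn:weyl}
\pi(n) := \prod_{\beta \in \Phi^\vee, \, \beta > 0}
\Big( 1 + \frac{\ell_\beta(n)}{\hgt(\beta)} \Big).
\end{equation}
Let $d_D \geq 1$ be the degree of the polynomial $\pi$ in $n_D$. Then
$$
\sum_{n \in \bbN^{\cD}} \pi(n) \, z^n =
\frac{N(z)}{\prod_{D} (1 - z_D)^{d_D + 1}},
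$$
where $N$ is a polynomial with constant term $1$ which is divisible by
no $1 - z_D$. Substituting $z_D = e^{[D]}$, we obtain the Hilbert
series:
\begin{equation}\label{eqn:series}
\sum_{L} h_X(L) \, e^L
= \frac{\sum_n \pi(n) \, z^n}{\prod_i (1 - e^{[X_i]})}
= \frac{N}{\prod_{E \in \cE} (1 - e^E)}.
\end{equation}
Here $\cE$ is the multiset consisting of $[X_1],\ldots,[X_r]$ and of
$d_D + 1$ copies of each $[D]$.

\begin{example}\label{ex:group1}
For the wonderful compactification $\bar{G}_{\ad}$ of an adjoint
group, the Picard group is the weight lattice and the Hilbert series
is
$$
\prod_i (1 - e^{\alpha_i})^{-1}
\sum_{\lambda \text{ dominant}} (\dim V(\lambda))^2 \, e^\lambda.
$$
In type $A_1$ this is $(1+z)/((1-z)^3(1-z^2)) = (1-z)^{-4}$, the
series of $\bbP^3$. So the fraction (\ref{eqn:series}) need not be in
lowest terms. Also, the pole of order $4$ may be attributed either to
one color of $\SL_4$ or to four toric divisors. We now remove both
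ambiguities.
\end{example}

\subsection{Reduced actions}

\begin{definition}
A color $D$ is \emph{free} if $\pi$ is the product of
$\binom{n_D + d_D}{d_D}$ and a polynomial in the other variables. The
action of $G$ is \emph{reduced} if no color is free, and no $[X_i]$
lies in the convex cone generated by the classes of colors.
\end{definition}

\begin{proposition}\label{prop:reduced}
Every smooth projective toroidal variety admits a reduced toroidal
action of some connected reductive group.
\end{proposition}

\begin{proof}
We first enlarge the group. Suppose that $[X_i]$ lies in the cone
generated by the colors. Then $X_i$ is nef, hence base-point-free as
$X$ is spherical (see \cite[Sec.~17]{Ti11}), and it is numerically
trivial on the fibers of $\varphi$. So the rational functions in
$\Gamma(X,\cO_X(X_i))$ are constant on the connected components of
general fibers. They are therefore invariant under the torus
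$A := \Aut^0_G(X)$, and it follows that
$\Gamma(X_i,\cO_{X_i}(X_i))^A \neq 0$.

By \cite[Prop.~4.1.1]{BB96}, each section of the normal bundle of
$X_i$ comes from a global vector field on $X$. Taking $A$-invariants,
we see that $X_i$ is moved by the connected centralizer $G'$ of $A$ in
$\Aut^0(X)$. By \cite[Thm.~4.4.1]{Br07}, $G'$ is reductive and $X$ is
toroidal under $G'$. The number of boundary divisors has decreased.
So, after finitely many steps, no $[X_i]$ lies in the cone generated
by the colors.

Next we remove the free colors. Let $D$ be free and put $d = d_D$. The
factors of (\ref{eqn:weyl}) which involve $n_D$ are the $1 + n_D/j$,
where $1 \leq j \leq d$. Only one of them has integral coefficients.
So there is a unique simple coroot $\alpha$ such that $\ell_\alpha$
involves $n_D$, and $\ell_\alpha = n_D$. Moreover, $\ell_\beta = 0$
for any other simple coroot $\beta$ in the same component of the
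Dynkin diagram. Otherwise, the sum of the simple coroots along the
path from $\alpha$ to $\beta$ would yield a factor involving $n_D$ and
another variable.

Write $G = G_1 \times G_2$, where $G_1$ is the corresponding simple
factor. Then $G_1$ fixes all canonical sections but $s_D$. Also, each
$\Sym^j(V_D)$ is a simple $G_1$-module, since
$\dim V(j \omega_D) = \binom{j+d}{d}$. Thus, the multiplication map
$$
\Sym(V_D) \otimes R^{G_1} \to R
$$
is bijective on $U$-invariants, and hence is an isomorphism.

Choose a basis $x_0,\ldots,x_d$ of $V_D$. The diagonal torus
$T_1 \subset \GL(V_D)$ acts on the graded algebra $R$, and hence on
$X$, commuting with $G_2$. For $T_1 \times G_2$, the highest weight
vectors in $R$ are the monomials in the $x_j$, the $s_i$ and the
$s_{D'}$, $D' \neq D$. These monomials are distinguished by their
degrees and weights, so $X$ is spherical under $T_1 \times G_2$. Its
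colors are the $D' \neq D$. The modules $V_{D'}$ are unchanged, so the
new action is toroidal. The new boundary divisors have class $[D]$,
which is not in the span of the other colors. We conclude by induction
on the number of colors.
\end{proof}

\subsection{Recovering the divisors}

From now on, we say that two varieties $X$, $X'$ \emph{have the same
Hilbert function} if their Picard groups have been identified so that
$h_X = h_{X'}$. Objects attached to $X'$ carry a prime.

\begin{theorem}\label{thm:poles}
Let $X$, $X'$ be smooth projective varieties with the same Hilbert
function, equipped with reduced toroidal actions. Then there are
bijections between their colors and between their boundary divisors
which preserve classes, and under which $\pi = \pi'$.
\end{theorem}

\begin{proof}
We claim that the last fraction in (\ref{eqn:series}) is in lowest
terms in the Laurent polynomial ring $\bbC[\Pic(X)]$. As the classes
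of colors are independent, $N$ is prime to each $1 - e^{[D]}$. An
irreducible factor of $1 - e^{[X_i]}$ has the form $\zeta - e^E$,
where $E$ is a positive rational multiple of $[X_i]$. If this factor
divides $N$, then the segment $[0,E]$ is a Minkowski summand of the
Newton polytope of $N$. That polytope has $0$ as a vertex and lies in
the cone generated by the colors. So this cone contains $E$ or $-E$.
The former is excluded as the action is reduced, and the latter as the
effective cone contains no line. This proves the claim.

Thus, the denominators for $X$ and $X'$ differ by a unit. Classes on
distinct rays contribute coprime factors, and a product
$\prod_j (1 - t^{a_j})$ determines the multiset of positive integers
$a_j$. It follows that
$$
\cE = \cE' \quad \text{and} \quad N = N' \ \text{in } \bbC[\Pic(X)].
$$

Let $D' \in \cD'$, and suppose that $[D']$ is not the class of a color
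of $X$. As $[D']$ occurs at least twice in $\cE$, we have
$[D'] = [X_i] = [X_j]$ for some $i \neq j$. Then $X_i - X_j$ is the
divisor of a non-constant $G$-eigenfunction $f$. Choose a
one-parameter subgroup of $C$ which acts non-trivially on $f$, and let
$\Gamma$ be the closure of its orbit through a point of the open
$G$-orbit. The curve $\Gamma$ is contracted by $\varphi$, it lies in
no boundary divisor, and $f$ has a zero on its normalization. Hence
$$
D \cdot \Gamma = 0 \ \ (D \in \cD), \qquad
E \cdot \Gamma \geq 0 \ \ (E \in \cE), \qquad
[D'] \cdot \Gamma > 0.
$$
All exponents of $N$ have degree $0$ on $\Gamma$. Since $N = N'$, the
polynomial $N'$ cannot involve the variable $z_{D'}$. This means that
$D'$ is free, a contradiction.

By symmetry, the colors of $X$ and $X'$ have the same classes. No
boundary divisor has the class of a color, so the equality
$\cE = \cE'$ identifies the integers $d_D$ and the multisets of
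boundary classes. Finally, $N$ and the $d_D$ determine $\pi$.
\end{proof}

\section{The dimension polynomial}

\subsection{Labelled Dynkin diagrams}

\begin{definition}
A \emph{labelled diagram} is a Dynkin diagram $S$ together with a
vector $\ell_\alpha$, in a fixed real vector space, for each node
$\alpha$. A node is \emph{marked} if its label is non-zero. We require
the following conditions.

\smallskip\noindent
(1) Each component contains a marked node, and the distinct non-zero
labels are linearly independent.

\smallskip\noindent
(2) Each non-zero label is carried by one node (a \emph{single} node)
or by two nodes (\emph{twins}). A twin is adjacent neither to its mate
nor to an unmarked node.

\smallskip\noindent
(3) Exchanging each twin with its mate is an automorphism of the
subdiagram formed by all twins.
\end{definition}

We extend $\ell$ linearly to the root system with basis $S$. The
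\emph{spectrum} $\cB(S)$ is the multiset of the non-zero vectors
$\ell_\beta/\hgt(\beta)$, where $\beta$ runs over the positive roots.

\begin{lemma}\label{lem:labels}
For a smooth projective toroidal $G$-variety, the Dynkin diagram of
$\Phi^\vee$ with the forms $\ell_\alpha$ is a labelled diagram. Its
spectrum is determined by $\pi$.
\end{lemma}

\begin{proof}
The second assertion follows from (\ref{eqn:weyl}) by unique
factorization. For the first one, we use the following facts about
$\bX$, see \cite{Lu01} and \cite[Sec.~30]{Ti11}. A simple root
$\alpha$ is said to move $D$ if
$\langle \omega_D,\alpha^\vee \rangle \neq 0$; this number then equals
$1$, unless $2 \alpha \in \Sigma$. A simple root outside $\Sigma$
moves at most one color. If two simple roots $\alpha \neq \alpha'$
move the same color, then either both lie in $\Sigma$, or neither
does, they are orthogonal, and
$\alpha + \alpha' \in \Sigma \cup 2\Sigma$. Finally,
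$\Sigma \subset \omega(\bbZ^{\cD})$.

The labels of the simple roots in $\Sigma$ are independent, since
their values at these same roots form a Cartan matrix. The other
labels are multiples of single coordinates which do not occur in the
former labels. A simple factor with no marked node would act trivially
on $X$.

If $\alpha,\alpha' \notin \Sigma$ move the same color, then their
labels are proportional and both take the value $2$ at
$\alpha + \alpha'$. So these labels are equal. Every other simple
coroot is non-positive at $\alpha + \alpha'$, and is negative there if
it is adjacent to $\alpha$ or $\alpha'$. This proves (1) and (2).

For two pairs of twins we have
$$
\langle \alpha + \alpha', \beta^\vee \rangle
= \langle \alpha + \alpha', \beta'^\vee \rangle, \qquad
\langle \beta + \beta', \alpha^\vee \rangle
= \langle \beta + \beta', \alpha'^\vee \rangle.
$$
If there is an edge between the pairs, then each of the four nodes
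lies on such an edge. These edges cannot form a cycle. If they formed
a path, both end edges would be multiple, which is impossible. So
there are two disjoint edges, with the same Cartan integers. This
proves (3).
\end{proof}

\begin{example}
For $\bar{G}_{\ad}$, the labelled diagram consists of two copies of
the dual Dynkin diagram of $G$, and all nodes are twins. For a flag
variety, all marked nodes are single.
\end{example}

\subsection{The case of one marked node}

For a connected Dynkin diagram $S$ and a node $\alpha$, let
$Z(S,\alpha)$ be the multiset of the numbers $\hgt(\beta)/j$, where
$\beta$ runs over the roots having a positive coefficient $j$ at
$\alpha$. We call $j$ the \emph{level} of $\beta$.

\begin{proposition}\label{prop:one}
Two non-isomorphic pairs $(S,\alpha)$ have the same multiset $Z$ if
and only if they form one of the following couples:

\smallskip\noindent
(a) $(B_n,\alpha_1)$ and $(A_{2n-1},\alpha_1)$, where $n \geq 2$;

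\noindent
(b) $(C_n,\alpha_n)$ and $(D_{n+1},\alpha_{n+1})$, where $n \geq 3$;

\noindent
(c) $(G_2,\alpha_2)$ and $(C_3,\alpha_1)$;

\noindent
(d) $(C_{3m-1},\alpha_{2m-1})$ and $(B_{3m-1},\alpha_{2m})$, where
$m \geq 2$.
\end{proposition}

\begin{proof}
Let $d$ be the cardinality of $Z$, let $\iota := 1 + \max Z$, and let
$\nu$ be the number of non-integral elements of $Z$. Put
$I_p := \{ \frac{1-p}{2}, \frac{3-p}{2}, \ldots, \frac{p-1}{2} \}$.
Denote by $I_{p,q}$ the multiset of sums $a + b$, where $a \in I_p$
and $b \in I_q$. Denote by $J_p$ the multiset of sums $a + b$, where
$a \leq b$ in $I_p$. Note that the sums with $a < b$ form $J_{p-1}$.
The usual lists of roots yield the following table, where $n \geq 2$
for $B_n$, $n \geq 3$ for $C_n$, and $n \geq 4$ for $D_n$.
{\small
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
(S,\alpha) & \iota & Z - \iota/2 & d & \nu \\ \hline
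(A_n,\alpha_p) & n+1 & I_{p,\iota-p} & p(\iota-p) & 0 \\
(B_n,\alpha_p) & 2n-p+1 & I_{p,\iota-p} \sqcup \frac12 J_{p-1}
 & p\iota - \binom{p+1}{2} & \lfloor \frac{p^2}{4} \rfloor \\
(C_n,\alpha_p), \ p<n & 2n-p & I_{p,\iota-p} \sqcup \frac12 J_p
 & p\iota - \binom{p}{2} & \lfloor \frac{(p+1)^2}{4} \rfloor \\
(D_n,\alpha_p), \ p \leq n-2 & 2n-p-1
 & I_{p,\iota-p} \sqcup \frac12 J_p
 & p\iota - \binom{p}{2} & \lfloor \frac{p^2}{4} \rfloor \\
(C_n,\alpha_n), (D_{n+1},\alpha_{n+1}) & 2n & J_n
 & \frac{\iota(\iota+2)}{8} & 0
\end{array}
$$
}
This gives the equalities (a), (b) and (d); in (d), both multisets are
translates of $I_{2m-1,2m} \sqcup \frac12 J_{2m-1}$. In (c), both are
$\{1,2,\frac52,3,4\}$. For the converse, we separate three cases
according to denominators.

\smallskip

\emph{Some denominator is at least $3$.} This happens exactly when
there are roots of level $3$, since these always include two
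consecutive heights. The values of $d$ are $29$ for $E_6$; $47,50,53$
for $E_7$; $83,92,97,98,104,106$ for $E_8$; $20,20$ for $F_4$; and $5$
for $G_2$. The two nodes of $F_4$ have $\iota = 7$ and $\iota = 5$. So
there is no coincidence.

\smallskip

\emph{All elements are integers.} The pairs $(A_n,\alpha_p)$ with
$1 < p < n$ are the only ones where $2$ occurs twice, and they are
determined by $\iota$ and $d$. For $(A_n,\alpha_1)$ and
$(B_n,\alpha_1)$ we have $d = \iota - 1$. For $(D_n,\alpha_1)$ we have
$d = \iota$. There remain the last row of the table, and the pairs
$(E_6,\alpha_1)$, $(E_7,\alpha_7)$ with $(d,\iota) = (16,12)$,
$(27,18)$. The only equalities between these values of $(d,\iota)$
come from (a), (b) and the triality of $D_4$.

\smallskip

\emph{The largest denominator is $2$.} Among classical pairs, given
$\iota$ and $\nu$, the only candidates are $(B,\alpha_p)$,
$(C,\alpha_{p-1})$ and $(D,\alpha_p)$ for one value of $p$. With
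obvious notation,
$$
d_D - d_B = p, \quad d_D - d_C = \iota - p + 1, \quad
d_B - d_C = \iota - 2p + 1.
$$
Only the last difference can vanish, and this gives (d).

The other pairs with largest denominator $2$ have the following
values of $(d,\iota)$, which are pairwise distinct.
$$
\begin{array}{c|c||c|c}
(E_6,\alpha_2) & (21,11) & (E_8,\alpha_1) & (78,23) \\
(E_6,\alpha_3) & (25,9)  & (E_8,\alpha_8) & (57,29) \\
(E_7,\alpha_1) & (33,17) & (F_4,\alpha_1) & (15,11) \\
(E_7,\alpha_2) & (42,14) & (F_4,\alpha_4) & (15,8) \\
(E_7,\alpha_6) & (42,13) & (G_2,\alpha_2) & (5,5)
\end{array}
$$
For a classical pair, $d$ is a sum of $p$ consecutive integers, the
largest being $\iota$ or $\iota - 1$. This leaves three possibilities.
The value $(5,5)$ gives (c). The values $(21,11)$, $(33,17)$,
$(57,29)$, $(15,8)$ force $p = 2$; then $2$ occurs at least twice in
the classical multiset, and only once in the other. Finally, $(42,13)$
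also occurs for $(B_8,\alpha_4)$. There the least non-integral element
is $11/2$, whereas it is $9/2$ for $(E_7,\alpha_6)$.
\end{proof}

The two members of a couple in Proposition \ref{prop:one} will be
called \emph{partners}.

\subsection{The general case}

\begin{theorem}\label{thm:diagram}
Let $S$, $S'$ be labelled diagrams with the same spectrum. After
replacing some components of $S$ which have a unique marked node by
their partners, there is an isomorphism $S \cong S'$ preserving
labels.
\end{theorem}

\begin{proof}
The non-zero labels are the non-zero vertices of the convex hull of
$\cB \cup \{0\}$. The multiplicity of a label in $\cB$ is the number
of nodes which carry it. So we may identify the single nodes of $S$
and $S'$.

Let $M$ be the subdiagram of marked nodes, and $S^0$ that of unmarked
nodes. For a set $J$ of non-zero labels, let $M_J$ consist of the
nodes with labels in $J$. The spectrum of $M_J$ is the part of $\cB$
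in the convex hull of $J$, and that of $M_J \cup S^0$ is the part in
the span of $J$. We shall often use that the support of a root is
connected, and that the sum of the nodes of a connected subdiagram is
a root.

\smallskip

\emph{Step 1: the spectrum determines $M$.} First let $J$ consist of
two labels. If both are single, then $M_J$ has rank $2$. If both are
carried by twins, then $M_J$ consists of two copies of a diagram of
rank $2$. In either case, the ratios of the coefficients of the roots
determine $M_J$.

Suppose that $M_J$ consists of a single node $\beta$ and two twins.
Then it is the union of an isolated twin and a diagram of rank $2$, or
it has type $A_3$, $B_3$, $C_3$ with $\beta$ in the middle. The number
of non-simple positive roots is $0,1,2,4$ in the former case, and
$3,6,6$ in the latter. Ratios of coefficients give the orientation in
rank $2$. They also distinguish $C_3$ from $B_3$, as only $C_3$ has a
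root whose coefficient at $\beta$ is twice the sum of the other two.

So we know the subdiagram of single nodes and the subdiagram of twins.
We also know the list of \emph{links}, that is, of edges between a
single node and a twin, recorded by their labels and Cartan integers.
An involution of a finite tree fixes a node or exchanges two adjacent
nodes. Hence the components of the subdiagram of twins come in pairs
$T$, $\bar{T}$ of distinct copies. For each such pair, it remains to
divide the links between the two copies. This is needed only up to
exchanging the copies, and up to exchanging links with identical
records.

As $S$ has no cycle, two links issued from the same node, or from
adjacent nodes, go to different copies. For non-adjacent single nodes
$\beta,\delta$, let $J$ consist of their labels and those of $T$. Then
$\beta$ and $\delta$ are linked to a common copy if and only if some
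root of $M_J$ involves both. This settles the question for the nodes
having one link.

At most one node $\beta$ has two links. If $\beta$ exists and $\delta$
is another linked node, we must decide which link of $\beta$ goes to
the same copy as that of $\delta$. Let $a,b$ be the labels at the ends
of the links of $\beta$, and $c$ that for $\delta$. Among the roots of
$M_J$ involving $\beta$ and $\delta$, the smallest set of twin labels
that occurs is the path from $a$ to $c$, or from $b$ to $c$, according
to the answer. This decides if $a \neq b$.

If $a = b$ and the two links have the same Cartan integers, there is
nothing to decide. Otherwise one link is a multiple edge. A multiple
edge in a connected Dynkin diagram is an end edge, except in $F_4$.
Hence $T$ is one node, and $M_J$ has type $F_4$ or else type
$B_4$, $C_4$, according to the answer. The number of roots decides.

\smallskip

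\emph{Step 2: the neighborhood of a single node.} For a single node
$\alpha$, let $\Gamma_\alpha$ be the component of $\alpha$ in
$S^0 \cup \{\alpha\}$. By Proposition \ref{prop:one}, the pointed
diagrams $\Gamma_\alpha$ and $\Gamma'_\alpha$ are isomorphic or
partners.

Call two marked nodes \emph{neighbors} if they are joined by a path
whose interior is unmarked. For single nodes, this means that some
root involves their two labels and no other. A twin is a neighbor of
$\alpha$ only if it is adjacent to $\alpha$. So $\alpha$ has a
neighbor in $S$ if and only if it has one in $S'$. We claim that, in
this case,
$$
\Gamma_\alpha \cong \Gamma'_\alpha.
$$

Suppose not. By symmetry, we may assume that $\Gamma_\alpha$ is the
first member of its couple. It has a multiple edge, so the component
of $\alpha$ in $S$ is a path. Thus a neighbor $\beta$ is joined by a
simple edge to an end of $\Gamma_\alpha$. Let $\Gamma_{\alpha\beta}$
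be the component of $\alpha$ in $S^0 \cup \{\alpha,\beta\}$. If
$\beta$ is a twin, then its mate is not adjacent to $\alpha$, and the
same holds in $S'$ by Step~1. So in all cases
$\Gamma_{\alpha\beta}$ and $\Gamma'_{\alpha\beta}$ have the same
spectrum.

For coprime integers $i,j \geq 1$, let $h(i,j)$ be the least height of
a root of $\Gamma_{\alpha\beta}$ with coefficients $i$ at $\alpha$ and
$j$ at $\beta$. Put $h(i,j) = \infty$ if there is no such root. This
number is determined by the spectrum. Indeed, suppose that some root
has coefficients $(qi,qj)$ with $q \geq 1$. The roots whose two
coefficients are a multiple of $(i,j)$, possibly zero, form a Levi
subsystem. Its basis consists of the unmarked nodes and one positive
root $\gamma$. This basis extends to a basis of the root lattice, so
$\gamma$ has coefficients $(i,j)$. Any root with coefficients
$(qi,qj)$ has height at least $q \hgt(\gamma)$. Thus
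$h(i,j) = \hgt(\gamma)$ is read from the farthest point of the
spectrum on the ray through $i \ell_\alpha + j \ell_\beta$.

In particular, the distance $h(1,1) - 1$ from $\alpha$ to $\beta$ is
the same in $S$ and $S'$. The couple (c) cannot occur, since $G_2$ is
a whole component. In (d), $\beta$ must be attached to the first node
in both diagrams, and the distances $2m-1$, $2m$ differ. Four cases
remain.

\smallskip\noindent
(i) $\Gamma_\alpha = (B_n,\alpha_1)$, and $\beta$ is adjacent to
$\alpha$. Then $h(2,1) < \infty$. In $S'$, the node $\beta$ is joined
by a simple edge to the end $\alpha$ of $A_{2n-1}$. The root spaces of
level $1$ for $\beta$ then form a sum of standard modules for
$A_{2n-1}$, so that $h'(2,1) = \infty$.

\smallskip\noindent
(ii) $\Gamma_\alpha = (C_n,\alpha_n)$ with $n \geq 2$, and $\beta$ is
attached to the short end. (The value $n = 2$ stands for
$(B_2,\alpha_1)$.) Then $h(1,2) = 2n+1$, and the distance is $n$.
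Hence $\Gamma'_{\alpha\beta}$ has type $D$, with $\alpha$ a spin node
and $\beta$ on the long arm. A root with coefficient $2$ at $\beta$
has coefficient $2$ at the $n$ nodes from $\beta$ to the branch node,
and it involves at least three further nodes. So
$h'(1,2) \geq 2n+3$.

\smallskip\noindent
(iii) $\Gamma_\alpha = (B_3,\alpha_1)$, and $\beta$ is attached to the
short end. Then $\Gamma_\beta = (C_3,\alpha_1)$. In $S'$, the node
$\beta$ is attached to the middle of $A_5$, so that $\Gamma'_\beta$
has at least five nodes. This contradicts Proposition \ref{prop:one}.

\smallskip\noindent
(iv) $\Gamma_\alpha = (C_3,\alpha_3)$, and $\beta$ is adjacent to
$\alpha$. Then $\Gamma_{\alpha\beta}$ has type $F_4$ and
$h(3,1) < \infty$. But $\Gamma'_{\alpha\beta}$ has type $D$, so that
$h'(3,1) = \infty$.

\smallskip

Each case is impossible, which proves the claim.

\smallskip

\emph{Step 3: gluing.} Consider a component $K$ of $S^0$ which is
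adjacent to at least two marked nodes. These nodes are single, and we
call their union with $K$ a \emph{bridge}. As $S$ is a forest, the
sets of marked nodes of bridges are the maximal sets of at least two
pairwise non-adjacent neighbors. So the bridges of $S$ and $S'$
correspond. We show that corresponding bridges are isomorphic, by maps
which fix their marked nodes. As in Step~2, distances between
neighbors agree.

A bridge with three marked nodes is a simply-laced tree having these
nodes as leaves. It is determined by their distances.

Now consider a bridge with two marked nodes $\alpha,\beta$. It is a
path $\alpha, c_1, \ldots, c_p, \beta$, possibly with an extra arm
attached at some $c_i$. We first check that $|K| = |K'|$. Suppose that
$|K| > |K'| \geq p$. Then $K$ contains a branch node. Since
$\Gamma_\alpha \cong \Gamma'_\alpha$, the node $\alpha$ is adjacent to
a second component of $S^0$, having $|K'|$ nodes; likewise for
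$\beta$. So two arms of the branch node have length at least
$|K'| + 1$, which forces $|K'| = p = 1$. Then $\Gamma_{\alpha\beta}$
contains $E_6$ with $\alpha,\beta$ as its nodes $\alpha_3,\alpha_5$,
and $h(2,1) < \infty$. On the other hand, $\Gamma'_\alpha$ and
$\Gamma'_\beta$ have type $A$ and meet in an end node. So
$\Gamma'_{\alpha\beta}$ has type $A$, a contradiction.

If $|K| > p$, then both bridges are simply-laced, with extra arms of
the same length. Moreover, $\Gamma_\alpha$ has a branch node exactly
when $i < p$, and that node is then at distance $i$ from $\alpha$.
Hence $i = i'$ and the bridges are isomorphic.

If $|K| = p$, then both bridges are paths. If they differ, we may
assume by symmetry that $K \cup \{\alpha\}$ contains a multiple edge
and is not isomorphic to $K' \cup \{\alpha\}$ as a pointed diagram.
Then $\alpha$ is adjacent to a second component of $S^0$, so the
multiple edge is not an end edge. Hence $\Gamma_{\alpha\beta}$ has
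type $F_4$ and $p = 1$, while $\Gamma'_{\alpha\beta}$ has type $B_4$
or $C_4$. Their spectra have $22$ and $14$ elements, a contradiction.

Finally, let $\alpha$ be a single node having a neighbor. From the
isomorphic pointed trees $\Gamma_\alpha$ and $\Gamma'_\alpha$, cancel
the branches which belong to bridges. The remaining branches can then
be matched. Together with Step~1 and the isomorphisms of bridges, this
identifies all components of $S$ and $S'$ having at least two marked
nodes. The other components are isolated twins, or are covered by
Proposition \ref{prop:one}.
\end{proof}

\section{The Torelli theorem}

\subsection{Recovering the total coordinate ring}

We shall use the following theorem of Losev \cite[Thm.~1.2]{Lo09b}:
two affine spherical varieties under the same connected reductive
group, having the same weight monoid and the same valuation cone, are
equivariantly isomorphic.

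\begin{lemma}\label{lem:losev}
Let $R$, $R'$ be finitely generated normal domains with rational
actions of $\bG$. Assume that $R^U$ and $R'^U$ are polynomial rings in
$q$ weight vectors, such that in both rings the monomial with exponent
$\lambda \in \bbN^q$ has weight $\omega(\lambda)$. Let $R_\lambda$,
$R'_\lambda$ be the simple modules generated by these monomials.
Assume that in each ring the product of two such modules is a sum of
such modules. Assume also that the tails of $R$ and of $R'$ generate
the same closed convex cone $\cT$, and that $\omega$ is injective on
the span of $\cT$.

Then there is an isomorphism of algebras $R \cong R'$ which maps each
$R_\lambda$ to $R'_\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the intersection of $\bbZ^q$ with the span of
$\cT$. Both algebras are graded by the lattice $\bbZ^q/\Lambda_0$.
Hence both carry an action of $\bG \times T_0$, where $T_0$ is the
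torus with that character group. The weight map
$\lambda \mapsto (\omega(\lambda), \lambda + \Lambda_0)$ is injective.
So $\Spec R$ and $\Spec R'$ are spherical under $\bG \times T_0$, with
the same weight monoid. Both valuation cones consist of the linear
forms which are non-positive on $\cT$. Now apply Losev's theorem.
\end{proof}

For an exceptional Grassmannian $Y$, let $\widehat{Y} \to Y$ be the
principal $\bbG_m$-bundle given by the punctured affine cone. We say
that a variety is \emph{exceptional} if it is isomorphic to an
associated bundle $\widehat{Y} \times^{\bbG_m} Z$ for some such $Y$
and some $\bbG_m$-variety $Z$.

\begin{theorem}\label{thm:ring}
Let $X$, $X'$ be smooth projective toroidal varieties, under arbitrary
connected reductive groups, having the same Hilbert function. Then
there exist exceptional Grassmannians $Y_1,\ldots,Y_t$ (where
$t \geq 0$) and a $\Pic(X)$-graded algebra $A$, together with
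isomorphisms of graded algebras
$$
R(X) \cong A \otimes \bigotimes_{j=1}^t R(Y_j), \qquad
R(X') \cong A \otimes \bigotimes_{j=1}^t R(Y_j^*).
$$
Here the generators of $R(Y_j)$ and of $R(Y_j^*)$ have a common degree
in $\Pic(X)$. If $X$ is not exceptional, then $t = 0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduced}, we may assume that both actions are
reduced. Match the colors and the boundary divisors by Theorem
\ref{thm:poles}. Then $R = R(X)$ and $R' = R(X')$ have the same degree
map $\bbZ^{\cD} \times \bbZ^r \to \Pic(X)$. By Lemma \ref{lem:tails},
they have the same cone of tails. Moreover, $\pi = \pi'$. By Lemma
\ref{lem:labels} and Theorem \ref{thm:diagram}, the labelled diagrams
agree up to replacing certain components by their partners. We treat
these components one at a time, recalling that the diagrams are those
of the dual root systems.

The couples (a), (b), (c) correspond to the inclusions
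$$
\Sp_{2n} \subset \SL_{2n}, \quad
\Spin_{2n+1} \subset \Spin_{2n+2}, \quad
G_2 \subset \Spin_7,
$$
acting on a projective space, a spinor variety and a quadric. Consider
the ring on which the larger group acts. The highest weights of that
group which occur are multiples of the marked fundamental weight. By
equality of dimensions, each of these modules remains simple under the
smaller group, with highest weight the same multiple of its marked
fundamental weight. So we restrict the action to the smaller group.
This changes neither the highest weight vectors, nor the simple
summands, nor the tails.

For a couple (d), the simple factor $G_1$ of $\bG$ and its marked
weight $\varpi$ are $(B_{3m-1},\omega_{2m-1})$ or
$(C_{3m-1},\omega_{2m})$. The corresponding flag variety is an
exceptional Grassmannian $Y$. The $G_1$-component of any spherical
root is a multiple of $\varpi$. By the list of spherical roots
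\cite[Table~1]{Wa96}, those whose support contains $B_n$ or $C_n$ with
$n \geq 5$ are proportional to $\omega_1$ or to $\omega_2$,
respectively. So all these components vanish. By the facts recalled in
the proof of Lemma \ref{lem:labels}, the marked simple root moves
exactly one color $D$, and $\omega_D = \varpi$.

By Lemma \ref{lem:tails}, all tails have weight $0$ for $G_1$. So the
image of $\Sym^j(V_D)$ in $R$ is $V(j \varpi)$, and $V_D$ generates a
subalgebra isomorphic to $R(Y)$. Comparing $U$-invariants yields
\begin{equation}\label{eqn:tensor}
R \cong R(Y) \otimes R^{G_1}.
\end{equation}
We replace $R$ by $R(Y^*) \otimes R^{G_1}$, and $G_1$ by the simple
group acting on $Y^*$. The new algebra is again a finitely generated
normal domain, with the same tails.

After these operations, we have two algebras with isomorphic labelled
diagrams. Thus the same group acts on both, with the same map
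$\omega$. By Lemma \ref{lem:losev} they are isomorphic, compatibly
with the gradings by $\Pic(X)$. This proves the first assertion.

Suppose that (\ref{eqn:tensor}) occurs. Then $V_D$ defines a
$G_1$-equivariant morphism $X \to Y = G_1/P$; let $Z$ be its fiber at
the base point. The group $[P,P]$ acts trivially on the line of
$\Spec R(Y)$ above this point, and on $\Spec R^{G_1}$. So it acts
trivially on $Z$. Since $G_1/[P,P] = \widehat{Y}$, we obtain
$X \cong \widehat{Y} \times^{\bbG_m} Z$.
\end{proof}

\subsection{Recovering the variety}

\begin{corollary}\label{cor:toroidal}
Let $X$, $X'$ be smooth projective toroidal varieties, where $X$ is
not exceptional. Then any isomorphism $\phi : \Pic(X') \to \Pic(X)$
which preserves Hilbert functions is induced by a birational map which
is an isomorphism in codimension one. If $\phi$ maps some ample class
to an ample class, then this map is an isomorphism.
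\end{corollary}

\begin{proof}
By Theorem \ref{thm:ring}, we may identify the graded algebras $R(X)$
and $R(X')$. The universal torsors of $X$ and $X'$ are open subsets of
their common spectrum, with complements of codimension at least $2$
(see \cite[4.2]{Br07}). Taking quotients by the torus with character
group $\Pic(X)$ gives the first assertion. If $L$ is ample on both
varieties, then both equal
$\Proj \bigoplus_{j \geq 0} \Gamma(X,L^{\otimes j})$.
\end{proof}

\begin{theorem}\label{thm:wonderful}
Let $X$, $X'$ be wonderful varieties under arbitrary semi-simple
groups. Assume that no exceptional Grassmannian is a direct factor of
$X$. Then any isomorphism $\Pic(X') \to \Pic(X)$ which preserves
Hilbert functions is induced by an isomorphism $X \to X'$.

In particular, the image of $\Aut(X)$ in $\GL(\Pic(X))$ is the full
group of symmetries of $h_X$.
\end{theorem}

\begin{proof}
By \cite[Thm.~2.4.2]{Br07}, we may assume that $G$ is the
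simply-connected cover of $\Aut^0(X)$. Then the boundary divisors are
exactly the fixed prime divisors. Their classes are the non-zero $E$
such that $h_X(jE) = 1$ for all $j \geq 1$, and $E$ is not a sum of
two non-zero effective classes. So they are determined by $h_X$.

Multiply the Hilbert series by $\prod_i (1 - e^{[X_i]})$. By
(\ref{eqn:series}), the support of the result is the monoid generated
by the colors. This is the nef monoid \cite[2.2]{Br07}. Thus $h_X$
determines the ample cone, and likewise for $X'$.

By the proof of Corollary \ref{cor:toroidal}, it remains to show that
$t = 0$ in Theorem \ref{thm:ring}. No boundary divisor is nef, so a
reduced action is obtained just by replacing some simple factors of
$G$ with tori. If (\ref{eqn:tensor}) occurs, then $G_1$ is therefore a
simple factor of $G$. The grading of $R(Y)$ defines an action of
$\bbG_m$ on $X$ which commutes with $G$. This action is trivial, since
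$\Aut_G(X)$ is finite. Hence $X \cong Y \times Z$, contrary to our
assumption.
\end{proof}

\begin{example}
Let $G$ be simple of rank at least $2$. The variety $\bar{G}_{\ad}$
has no equivariant morphism onto a flag variety of positive dimension,
and hence no such direct factor. So it is the only wonderful variety
having the Hilbert series of Example \ref{ex:group1}.
\end{example}

We end with examples showing that the assumptions cannot be dropped,
and that coarser numerical invariants do not suffice.

\begin{example}\label{ex:limits}
(1) By Proposition \ref{prop:one}(d), the varieties $\OG(2m-1,6m-1)$
and $\IG(2m,6m-2)$ have the same Hilbert function. For $m \geq 2$ they
are not isomorphic, since their connected automorphism groups have
types $B_{3m-1}$ and $C_{3m-1}$ by \cite{De77}.

\smallskip\noindent
(2) Pasquier and Perrin \cite{PP10} constructed a smooth degeneration
of $\OG(2,7)$ to a non-homogeneous horospherical $G_2$-variety. Both
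are Fano varieties of Picard number one, so they have the same Hilbert
function by Kodaira vanishing. Thus ``toroidal'' cannot be replaced
with ``spherical'', even for one of the two varieties.

\smallskip\noindent
(3) The function $h_X$ cannot be replaced with the Euler
characteristic of line bundles in Corollary \ref{cor:toroidal}, as
shown by the Hirzebruch surfaces of degrees $0$ and $2$. Nor can it be
replaced with the volume function in Theorem \ref{thm:wonderful}.
Indeed, that function is the same for $\bbP^3 \times Q^5$ and
$Q^3 \times \bbP^5$, where $Q^n$ denotes the smooth quadric of
dimension $n$.
\end{example}

It would be interesting to know whether a wonderful variety is
determined by its integral cohomology ring together with its ample
cone.

\end{document}
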